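\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\Diamond}
\newcommand{\bd}{\blacklozenge}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varnothing}
\newcommand{\NExt}{\mathsf{NExt}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Pat}{\mathsf{Pat}}
\newcommand{\dg}{\mathsf{deg}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\gG}{\mathbb{G}}
\newcommand{\gH}{\mathbb{H}}
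\newcommand{\gB}{\mathbb{B}}
\newcommand{\gU}{\mathbb{U}}
\newcommand{\gD}{\mathbb{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Cl}{\mathfrak{Cl}}
\newcommand{\Ch}{\mathfrak{Ch}}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\Lin}{\mathsf{S4.3}_t}
\newcommand{\cont}{2^{\aleph_0}}

\title{The Range of Blok's Dichotomy in Tense Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen showed that Blok's dichotomy holds above the tense logics $\lo{K}_t$, $\lo{K4}_t$ and $\lo{S4}_t$: every degree of Kripke-incompleteness is $1$ or $\cont$. We prove the dichotomy above the minimal tense extension $\Lambda_t$ of every \emph{branching} modal logic $\Lambda$. There are continuum many of these, including $\lo K$, $\lo T$, $\lo{K4}$, $\lo{GL}$, $\lo{S4}$ and $\lo{Grz}$. We also show where the dichotomy stops. Above $\Lin$ every degree is $1$ or $\aleph_0$, and above $\lo{S4.2}_t$ the degrees $1$, $\aleph_0$ and $\cont$ all occur. If $\Lambda\supseteq\lo{S4}$ has infinite depth and $\Lambda_t$ is meet-irreducible, Blok's dichotomy holds above $\Lambda_t$ exactly when $\Lambda\nsupseteq\lo{S4.2}$; irreducibility cannot be dropped. Finally, there is a tense logic above which the degrees are exactly $1,2,3,\dots,\aleph_0$ and $\cont$.
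\end{abstract}

\section{Introduction}

Kripke frames do not always tell logics apart, as Thomason \cite{Tho} found for tense logics. Fine \cite{Fine} proposed to measure this failure. The \emph{degree of Kripke-incompleteness} $\dg_{L_0}(L)$ counts the logics in the lattice $\NExt(L_0)$ of extensions of $L_0$ that have the same Kripke frames as $L$. Using finite frames instead gives the \emph{degree of the finite model property} (FMP), $\df_{L_0}(L)$ \cite{BBM}. Blok \cite{Blok} proved that in $\NExt(\lo K)$ the degree of Kripke-incompleteness is always $1$ or $\cont$. We refer to this statement, for any lattice of logics, as \emph{Blok's dichotomy}. In contrast, the \emph{anti-dichotomy theorem} of \cite{BBM} says that above $\lo{K4}$ and $\lo{S4}$ every non-zero countable cardinal, as well as $\cont$, is a degree of FMP.

The closest earlier work is that of Chen \cite{Chen}; see also the dissertation \cite{Thesis} (our comparisons are with the text of \cite{Chen}). Chen proved Blok's dichotomy in $\NExt(\lo K_t)$, $\NExt(\lo{K4}_t)$ and $\NExt(\lo{S4}_t)$, and showed that the logics of degree $1$ there are the iterated splittings. The proof uses finite countermodels, and so depends on the FMP of the three base logics. Chen announced analogues for serial transitive frames and for the Grzegorczyk axiom. Chen also asked what happens above $\lo{S4.2}_t$ and $\Lin$, whether union-splittings always have degree $1$, and whether the anti-dichotomy theorem holds above some tense logic.

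We extend Chen's theorem and address these questions.
\begin{enumerate}[(1)]
\item Let $\Lambda$ be branching (Definition~\ref{def:br}). In $\NExt(\Lambda_t)$ the Kripke complete iterated splittings have degree $1$ and all other logics have degree $\cont$ (Theorem~\ref{thm:main}). Neither the FMP nor Kripke completeness of $\Lambda_t$ is assumed. Chen's three lattices are special cases.
\item In $\NExt(\Lin)$ a different dichotomy holds. The Kripke complete union-splittings have degree $1$ and all other logics have degree $\aleph_0$ (Theorem~\ref{thm:lin}). Some union-splittings, and some iterated splittings with the FMP, have degree $\aleph_0$.
\item Blok's dichotomy fails in $\NExt(\Lambda_t)$ whenever $\lo{S4.2}\sub\Lambda\sub\lo{Grz.3}$. For $\lo{S4}\sub\Lambda\sub\lo{Grz.3}$ with $\Lambda_t$ meet-irreducible, this is the only way it can fail (Theorem~\ref{thm:crit}).
\item The anti-dichotomy theorem holds above a certain tense logic, for both kinds of degree (Theorem~\ref{thm:anti}).
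\end{enumerate}

Several ideas are borrowed. Intersecting a logic with the logic of a general frame that has almost no Kripke frames goes back to Blok; see \cite[Section 10.5]{CZ}. Our unfolding is a version for general frames of the reflective unfolding of Kracht \cite{Kra} and Chen \cite{Chen}. Infinite graphs of finite diameter with few subalgebras have been used above $\lo{KTB}$ in \cite{KKMS}. The description of linear frames by partitions into intervals, and the frames we call blocks, are the reflexive case of Wolter's analysis of linear tense logics \cite{W96}; we prove the parts that we use.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:unf} introduces branching logics, and Section~\ref{sec:br} proves the dichotomy for them. Section~\ref{sec:lin} treats $\Lin$, and Section~\ref{sec:dir} treats $\lo{S4.2}_t$ and the anti-dichotomy. Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

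For background see \cite{CZ,Chen}. Formulas are built with the Boolean connectives, $\D$ (future) and $\bd$ (past). Their duals are $\Box$ and $\blacksquare$, and $\md(\phi)$ is the modal degree of $\phi$. A \emph{general frame} $\gf=(X,R,A)$ has a Boolean algebra $A$ of \emph{admissible} subsets of $X$, closed under $\D S=R^{-1}[S]$ and $\bd S=R[S]$. We write $\gf^+$ for this algebra with its two operators. In a \emph{Kripke frame} all sets are admissible.

Put $\Delta S=S\cup\D S\cup\bd S$. Distinct points related by $R$ in either direction are \emph{neighbours}. Distance and diameter refer to this graph, and $\gf$ is \emph{rooted} if the graph is connected. The truth of $\phi$ at a point depends only on the ball of radius $\md(\phi)$ around it. A set $U$ is an \emph{upset} if $\bd U\sub U$, and a \emph{downset} if $\D U\sub U$.

A \emph{t-morphism} is a map $f$ under which preimages of admissible sets are admissible, and such that $f[R[x]]=R'[f(x)]$ and $f[R^{-1}[x]]=R'^{-1}[f(x)]$. If only the first equation is required, $f$ is a \emph{p-morphism}. We say that $\gf$ \emph{maps onto} $\gG$ if there is a surjective t-morphism. This preserves validity, and the finite frames onto which $\gf$ maps correspond to the finite subalgebras of $\gf^+$. Upsets and p-morphic images preserve the validity of formulas without $\bd$.

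We write $\circ$ and $\bullet$ for the reflexive and the irreflexive point, $\Cl_k$ for the $k$-point cluster and $\Ch_n$ for the reflexive $n$-point chain. The \emph{fork} $\V$ is the partial order in which $0$ lies below two incomparable points $1,2$. The sum $\gf+\gG$ places $\gG$ above $\gf$; its admissible sets are the unions of admissible sets of the summands.

Throughout, $\Lambda$ is a normal modal logic in the language of $\D$, and $\Lambda_t$ is the least tense logic containing it. A \emph{$\Lambda$-frame} is a general frame validating $\Lambda$, equivalently $\Lambda_t$. There is one exception to this notation. As in \cite{Chen2}, $\Lin$ is the tense logic of total preorders, axiomatized over $\lo{S4}_t$ by
\[
\D p\wedge\D q\to\D(p\wedge\D q)\vee\D(q\wedge\D p)
\]
and its mirror image. Recall that $\lo{S4.2}=\lo{S4}\oplus\D\Box p\to\Box\D p$, and that an extension of $\lo{S4}$ fails to contain $\lo{S4.2}$ iff $\V$ validates it. It has infinite depth iff it is contained in $\lo{Grz.3}$, the modal logic of $(\omega,\geq)$.

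A logic $L_1$ \emph{splits} $\NExt(L_0)$ if there is a logic $L_0/L_1$, called a \emph{splitting}, such that each $L\in\NExt(L_0)$ satisfies exactly one of $L\sub L_1$ and $L\supseteq L_0/L_1$. Then $L_1$ is completely meet-prime. A \emph{union-splitting} is a join of splittings, and an \emph{iterated splitting} is a logic $L_0/L_1/\cdots/L_n$. Both notions include $L_0$. Always $\dg\leq\df\leq\cont$.

\begin{fact}\label{f:basic}
\begin{enumerate}[(1)]
\item Every tense logic is determined by the connected components of its canonical general frame. They are rooted and have countable algebras. Above $\lo{S4}_t$, $\lo{S4.2}_t$ and $\Lin$ they are preorders, directed preorders and total preorders, respectively.
\item A rooted general frame validates $L\cap L'$ iff it validates $L$ or $L'$ (see \cite[Section 2]{Chen}).
\item $\lo{S5}_t=\lo{S4}_t/\Log(\Ch_2)$ \cite[Theorem 21]{Kra}. It has the FMP, and its proper extensions are the logics $\Log(\Cl_k)$ and the inconsistent logic (see \cite{Chen2}).
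\item If $\Lambda\supseteq\lo{K4}$ is a cofinal subframe logic, then $\Lambda_t$ is Kripke complete \cite{W97}.
\end{enumerate}
\end{fact}

Call $\gf$ \emph{$k$-bounded} if $\Delta^kS=X$ for all non-empty admissible $S$.

\begin{lemma}\label{l:univ}
On $k$-bounded frames, each universal sentence about $\gf^+$ is equivalent to the validity of a formula. If $\gB$ has finite diameter and $\gG$ is a rooted frame for $\Log(\gB)$, then $\gG^+$ embeds into an ultrapower of $\gB^+$.
\end{lemma}
\begin{proof}
An inequation $S\neq\ve$ is equivalent to the equation $\Delta^kS=X$. So every quantifier-free formula is equivalent to an equation. If $\gB$ has diameter $k$, then $\gG$ validates $\Delta^{k+1}p\to\Delta^kp$ and, being rooted, is $k$-bounded. Hence $\gG^+$ satisfies the universal theory of $\gB^+$.
\end{proof}

\section{Unfolding along upsets}\label{sec:unf}

We want to attach new points to a countermodel without disturbing it. For this it is enough that the countermodel has two disjoint upsets.

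\begin{definition}
A general frame is \emph{two-ended} if it has disjoint admissible upsets $U_0,U_1$ such that $\Delta^kU_0=\Delta^kU_1=X$ for some $k$, and either all points or no points of $U_1$ have a successor.
\end{definition}

A frame of finite diameter with two disjoint non-empty admissible upsets is two-ended: if the second contains points without successors, replace it by the set of these points.

\begin{lemma}\label{l:unfold}
Let $\phi$ be refuted in a two-ended $\Lambda$-frame. Then there are a $\Lambda$-frame $\gH$ of finite diameter and a point $v$ of $\gH$ such that $\{v\}$ is an admissible upset and $\phi$ is refuted at a point of distance greater than $\md(\phi)$ from $v$.
\end{lemma}
\begin{proof}
Let $\gf$ refute $\phi$ at $w$, with $U_0,U_1,k$ as in the definition. Fix an odd $n>\md(\phi)+1$. Take copies $0,\dots,n$ of $\gf$. For $i<n$, identify the two copies of $U_{i\bmod 2}$ in the copies $i$ and $i+1$. Call the result $\gH'$. The set $U_1$ of copy $n$ has not been used; collapse it to a point $v$ to obtain $\gH$. Let $q_i:\gf\to\gH$ be the map onto copy $i$. The relation of $\gH$ is the union of the images of $R$, and a set is admissible if all its preimages under the $q_i$ are.

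Only upsets were identified, so by the assumption on $U_1$ each $q_i$ is a p-morphism. Hence the admissible sets are closed under $\D$. Images of admissible sets under $q_i$ are admissible, and $\bd Y=\bigcup_iq_i[\bd q_i^{-1}[Y]]$. So $\gH$ is a general frame. It validates $\Lambda$ because the $q_i$ are jointly surjective. The set $\{v\}$ is an admissible upset. From copy $i$ one reaches copy $i+1$, or $v$ if $i=n$, in at most $k$ steps, so the diameter is finite.

The map folding $\gH'$ onto $\gf$ is a t-morphism, so $\phi$ is refuted in $\gH'$ at the point $w$ of copy $0$. Each edge lies within a copy and only consecutive copies meet. So the ball of radius $\md(\phi)$ around that point misses copy $n$. Making the variables false at $v$ transfers the refutation to $\gH$.
\end{proof}

For $e\in\{\circ,\bullet\}$ let $\mathfrak Y_e$ be the transitive frame in which an irreflexive point lies below a second irreflexive point, which lies below two unrelated copies of $e$. Let $\mathfrak P$ be the reflexive, non-transitive directed path with four points. Put
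\[
\Lambda^*=\Lambda_t\oplus(\D\top\vee\bd\top).
\]
The rooted $\Lambda^*$-frames are the rooted $\Lambda$-frames other than $\bullet$.

\begin{definition}\label{def:br}
A consistent modal logic $\Lambda$ is \emph{branching} if every formula outside $\Lambda^*$ is refuted in a two-ended $\Lambda$-frame, and one of the following holds:
\begin{enumerate}[(a)]
\item for each $e\in\{\circ,\bullet\}$ that validates $\Lambda$, also $\mathfrak Y_e$ validates $\Lambda$;
\item $\Lambda\supseteq\lo T$, and $\V$ and $\mathfrak P$ validate $\Lambda$;
\item $\Lambda\supseteq\lo{S4}$, and $\V$ validates $\Lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:trunc}
Let $\gf$ be a rooted preordered $\Lambda$-frame with disjoint non-empty admissible upsets $U_0,U_1$. Every formula refuted in $\gf$ is refuted in a two-ended $\Lambda$-frame.
\end{lemma}
\begin{proof}
Let $\phi$ be refuted at $w$. Choose $k\geq\md(\phi)$ with $w\in Z:=\Delta^kU_0\cap\Delta^kU_1$, and restrict $\gf$ to the admissible upset $\bd\Delta^kZ$. This is a $\Lambda$-frame refuting $\phi$ at $w$. Inside it, every point is within $k+1$ steps of $Z$, and so within $2k+1$ steps of each $U_i$.
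\end{proof}

\begin{proposition}\label{p:ex}
The following logics are branching.
\begin{enumerate}[(1)]
\item $\lo K$, $\lo D$, $\lo T$, $\lo K\oplus\Box^3\bot$, $\lo{K4}$, $\lo{D4}$, $\lo{GL}$, and every extension of $\lo{K4}$ by variable-free axioms valid in $\mathfrak Y_\circ$ and $\mathfrak Y_\bullet$.
\item Every extension of $\lo{S4}$ by some of the following: the McKinsey axiom, the Grzegorczyk axiom, and the axioms for width at most $n$ and for depth at most $n$, where $n\geq2$.
\item Every $\Lambda\supseteq\lo{S4}$ such that $\Lambda\nsupseteq\lo{S4.2}$ and $\Lambda_t$ is meet-irreducible, that is, not the intersection of two proper extensions.
\end{enumerate}
The logics in (1) have continuum many different minimal tense extensions.
\end{proposition}
\begin{proof}
(1) The logic $\lo T$ satisfies (b) and the others satisfy (a). Each $\phi\notin\Lambda^*$ is refuted in a Kripke $\Lambda$-frame $\F\neq\bullet$ of finite diameter. For the first four logics this follows by filtration. For the others $\Lambda_t$ is Kripke complete, by canonicity or Fact~\ref{f:basic}(4), and we restrict a countermodel to the upset generated by a large ball.

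Consider the direct product $\F\times\V$, with the coordinatewise relation. It maps onto $\F$, so it refutes $\phi$ and validates the same variable-free formulas. It inherits reflexivity, transitivity and converse well-foundedness from $\F$. So it is a $\Lambda$-frame. Each point is within two steps of $X\times\{0\}$, so the diameter is finite. The sets $X\times\{1\}$ and $X\times\{2\}$ are disjoint upsets.

For the last assertion use the axioms $\neg(\D^n\Box\bot\wedge\Box^{n+1}\D\top\wedge\D(\D\top\wedge\Box\D\top))$, $n\geq1$. They are valid in $\mathfrak Y_\circ$ and $\mathfrak Y_\bullet$. An irreflexive transitive chain of $n+1$ points, whose first point also sees an extra reflexive point, refutes only the $n$th axiom.

(2) Condition (c) holds. By Fact~\ref{f:basic}(4), each $\phi\notin\Lambda_t$ is refuted in a rooted Kripke $\Lambda$-frame $\F$. If $\F$ is not directed, apply Lemma~\ref{l:trunc}. Let $\F$ be directed.

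We may assume that $\F$ has a last cluster. If it has none, $\Lambda$ has only width axioms. Call the set of subformulas of $\phi$ true at a point its \emph{type}. Above some point only cofinally occurring types are present, and we add a last cluster with one point for each of them. A cofinal type contains $\D\psi$ iff some cofinal type contains $\psi$, and contains $\bd\psi$ iff $\psi$ is true somewhere. So by induction the truth of subformulas is preserved.

If $\F$ is a cluster, take $\F\times\V$. Otherwise replace the last cluster by two incomparable copies of it. In both cases we get a two-ended $\Lambda$-frame that maps onto $\F$.

(3) Let $L$ be the logic of all two-ended $\Lambda$-frames. A preordered frame refuting $\D\Box p\to\Box\D p$ has the disjoint non-empty upsets $\Box p$ and $\Box\neg p$. So Lemma~\ref{l:trunc} gives $\Lambda_t=L\cap(\Lambda_t\oplus\lo{S4.2}_t)$. Since $\V$ validates $\Lambda$, the second logic is not $\Lambda_t$. Hence $\Lambda_t=L$.
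\end{proof}

\section{Kripke-incompleteness in $\NExt(\Lambda_t)$}\label{sec:br}

Fix a branching logic $\Lambda$ and one of the cases (a)--(c) that applies to it. Degrees in this section are taken in $\NExt(\Lambda_t)$. Fix also $\phi\notin\Lambda^*$, and take $\gH$ and $v$ from Lemma~\ref{l:unfold}. Let $I$ range over the sets of perfect squares that contain $0$. There are $\cont$ of them, and all have asymptotic density $0$.

\begin{definition}
Let $\Gamma_I$ be the graph formed by the following paths, in which all vertices except $v$ are new:
\begin{itemize}
\item $a_i-b_i-a_{i+1}$ and $a_i-c_i-h$ for $i\in\omega$;
\item $a_i-d_i-e_i$ for $i\in I$, and $e_0-g-v$;
\item three \emph{legs}, of lengths $1$, $2$ and $3$, starting at $v$;
\item the \emph{tail} $t_0-t_1-\cdots-t_m=h$, where $m$ is specified below.
\end{itemize}
The graph is bipartite. Call a vertex \emph{upper} if its distance from $v$ is even, and \emph{lower} otherwise. Lower vertices have degree at most $2$.

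Attach $\Gamma_I$ to $\gH$ at $v$, directing each edge from its lower to its upper end. Upper vertices are reflexive iff $v$ is. Lower vertices are irreflexive in case (a) and reflexive in cases (b) and (c). In case (a) add irreflexive points $z_0,z_1$ with $z_0Rz_1Rv$ and $z_0Rv$. In case (b) add reflexive points with $z_0Rz_1Rz_2Rv$.

Put $T=\{t_0,\dots,t_{m-1}\}$. The distances between points outside $T$ have a bound $\delta$ that is independent of $I$ and $m$. We take $m=2\delta+3$.

Consider the sets $S$ whose trace on $\gH$ is admissible and for which each of $\{i:a_i\in S\}$, $\{i:b_i\in S\}$ and $\{i:c_i\in S\}$ has density $0$ or $1$. They form a Boolean algebra. It is closed under $\D$ and $\bd$, because $\{v\}$ is admissible, $I$ has density $0$ and shifts preserve density. The general frame $\gB_I$ carries the countable subalgebra generated by $\{t_0\}$ and the values of a valuation refuting $\phi$ in $\gH$ as in Lemma~\ref{l:unfold}.
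\end{definition}

The frame $\gB_I$ has finite diameter and refutes $\phi$. It validates $\Lambda^*$. Indeed, $\gH$ is an upset in it, and the upset generated by a new point is a p-morphic image of an upset of $\mathfrak Y_e$, $\V$ or $\mathfrak P$, as appropriate to the case. Here $e$ is the one-point frame $\{v\}$, which validates $\Lambda$.

Let $Z=\{a_i:i\in\omega\}$ and $M=\{a_i:i\in I\}$. The points at distance $m+2$, $m+4$ and $m+5$ from $t_0$ form the sets $Z$, $E=\{e_i:i\in I\}$ and $\{g\}$. Moreover $M=Z\cap\Delta^2E$ and $\{a_0\}=Z\cap\Delta^3\{g\}$. For $S\sub Z$ put $N(S)=Z\cap\Delta^2S$; then $N^i(\{a_0\})=\{a_0,\dots,a_i\}$. Thus:
\begin{equation}\label{e:def}
\text{$Z$, $M$ and each $\{a_i\}$ are values at $\{t_0\}$ of terms that do not depend on $I$.}
\end{equation}

An ultrapower of $\gB_I^+$ is an algebra of subsets of the corresponding ultrapower of the frame. In that frame the tail, the legs and the bound $\delta$ are unchanged.

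\begin{lemma}\label{l:rigid}
A subalgebra $C$ of an ultrapower of $\gB_I^+$ has at most four elements or contains $\{t_0\}$.
\end{lemma}
\begin{proof}
Write $x\sim y$ if no member of $C$ separates $x$ from $y$.

Suppose first that the points of $T$ are pairwise inequivalent. Choose $S\in C$ with $S\cap T=\{t_0\}$. If $S\sub T$, we are done. Otherwise $\Delta^\delta S$ contains every point outside $T$, but not $t_{\delta+1}$. Intersecting its complement with sets that separate points of $T$ gives $\{t_{\delta+1}\}\in C$. Then $T=\Delta^{\delta+1}\{t_{\delta+1}\}\in C$, and so $\{t_0\}\in C$.

Otherwise let $j<m$ be least such that $t_j\sim t_i$ for some $i<j$. Let $x\sim t_l$ with $l<j$, and let $y$ be a neighbour of $x$. Then $y$ is equivalent to a point of the finite set $\Delta\{t_l\}$. For if not, some $S\in C$ contains $y$ and misses $\Delta\{t_l\}$, and $\Delta S$ separates $x$ from $t_l$. By connectedness, every point $x$ is equivalent to a unique $t_{f(x)}$ with $f(x)<j$. So $C$ has $2^j$ elements, and we must show $j\leq2$.

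The operator $\Delta$ sends each class to a union of classes. Hence $f[\Delta\{x\}]$ depends only on $f(x)$, and it is the closed neighbourhood of $f(x)$ in a graph on $\{0,\dots,j-1\}$. Looking at $t_0,\dots,t_{j-2}$ shows that this graph is the path $0-1-\cdots-(j-1)$.

Suppose $j\geq3$. Inner vertices of the path have closed neighbourhoods of size $3$. So the free end of a leg goes to an end of the path, and its neighbour to the next vertex. The following points of the leg have degree $2$ until $v$ is reached, so their images keep moving in the same direction. Thus the leg of length $r\leq j-1$ gives $f(v)\in\{r,j-1-r\}$. For $r=1,2$ this forces $j=4$ and $f(v)\in\{1,2\}$. Then $r=3$ gives $f(v)\in\{0,3\}$, a contradiction.
\end{proof}

\begin{lemma}\label{l:frames}
In case (a), $\Log(\gB_I)$ has no Kripke frames. In case (b) its only possible rooted Kripke frame is $\circ$, and in case (c) the only possible ones are $\circ$ and $\Ch_2$.
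\end{lemma}
\begin{proof}
In $\gB_I^+$ the following hold for all $S\sub Z$:
\begin{enumerate}[(i)]
\item if $N(S)=S$, then $S=\ve$ or $S=Z$;
\item it is not the case that $N(S)=N(Z\setminus S)=Z$.
\end{enumerate}
For (ii), note that $N(S)=Z$ prevents the index set of $S$ from having density $0$.

Let $\F$ be a rooted Kripke frame for $\Log(\gB_I)$ with more than two points. By Lemmas~\ref{l:univ} and~\ref{l:rigid}, $\F^+$ is isomorphic to a subalgebra of an ultrapower that contains $\{t_0\}$. By \eqref{e:def}, $\F$ has a subset $Z'$ with at least two points that satisfies (i) and (ii) for \emph{all} $S\sub Z'$. Join two points of $Z'$ if their distance in $\F$ is at most $2$. By (i) this graph is connected. Let $S$ be the set of its vertices at even graph distance from a fixed vertex. Every vertex is adjacent to one of the opposite parity, which contradicts (ii).

So $\F$ has at most two points. Then $\F^+$ embeds into $\gB_I^+$ itself, so $\gB_I$ maps onto $\F$. In case (a) this is impossible, since $z_0,z_1,v$ satisfy the mutually exclusive formulas $\blacksquare\bot$, $\bd\top\wedge\blacksquare\blacksquare\bot$ and $\bd\bd\top$. In the other cases $\F$ is reflexive and the image of $v$ sees only itself, so $\F$ is $\circ$ or $\Ch_2$. In case (b), a t-morphism onto $\Ch_2$ would send $z_0$ to the bottom and hence $z_1,z_2$ to the top. But then no predecessor of $z_2$ would go to the bottom.
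\end{proof}

\begin{lemma}\label{l:code}
Let $\gG$ be rooted, and let $\gG^+$ be countable with more than four elements. Then $\gG$ validates $\Log(\gB_I)$ for only countably many $I$.
\end{lemma}
\begin{proof}
For each such $I$, Lemmas~\ref{l:univ} and~\ref{l:rigid} give an element $s_I\in\gG^+$ that satisfies the same equations as $\{t_0\}$ does in $\gB_I^+$. By \eqref{e:def} there are terms $\tau_i$, independent of $I$, with $\tau_i(\{t_0\})=\{a_i\}\cap M$. So $I=\{i:\tau_i(s_I)\neq\ve\}$, and $I\mapsto s_I$ is injective.
\end{proof}

We now let $\phi$ vary and write $\gB_{\phi,I}$. Let $\mathcal S$ consist of $\Lambda_t$ and $\Lambda^*$, together with the inconsistent logic in case (b), and all extensions of $\Lambda_t\oplus\lo{S5}_t$ in case (c).

\begin{lemma}\label{l:cont}
If $L\in\NExt(\Lambda_t)\setminus\mathcal S$, then $\dg(L)=\df(L)=\cont$.
\end{lemma}
\begin{proof}
A logic between $\Lambda_t$ and $\Lambda^*$ is one of these two, according as $\bullet$ validates it or not. So there is $\phi\in L\setminus\Lambda^*$. Put $L_I=L\cap\Log(\gB_{\phi,I})$. In cases (b) and (c) the logic $L$ is consistent, so $\circ$ validates it. In case (c) so does $\Ch_2$, by Fact~\ref{f:basic}(3). By Lemma~\ref{l:frames} and Fact~\ref{f:basic}(2), $L_I$ has the same Kripke frames as $L$.

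If $L_I=L_J$, then $\gB_{\phi,I}$ validates $L_J$ but not $L$, so it validates $\Log(\gB_{\phi,J})$. By Lemma~\ref{l:code}, the map $I\mapsto L_I$ has countable fibres. So it takes $\cont$ values.
\end{proof}

\begin{lemma}\label{l:iter}
The members of $\mathcal S$ are exactly the iterated splittings in $\NExt(\Lambda_t)$.
\end{lemma}
\begin{proof}
Let $L_1$ split $\NExt(\Lambda_t)$ or $\NExt(\Lambda^*)$, with $L_1\neq\Log(\bullet)$. As $L_1$ is completely meet-prime, $L_1=\Log(\gG)$ for a rooted $\gG\neq\bullet$ with countable algebra. For every $I$ we have $\Lambda^*=\bigcap_\phi\Log(\gB_{\phi,I})$, so $\gG$ validates $\Log(\gB_{\phi,I})$ for some $\phi$. One $\phi$ serves uncountably many $I$. By Lemma~\ref{l:code}, $L_1$ is the logic of a Kripke frame with at most two points, and this frame is listed in Lemma~\ref{l:frames}.

So the only candidates are $\bullet$ in case (a), $\circ$ in case (b), and $\circ,\Ch_2$ in case (c). When they validate $\Lambda$ they do split $\NExt(\Lambda_t)$: $\bullet$ gives $\Lambda^*$, $\circ$ gives the inconsistent logic, and $\Ch_2$ gives $\Lambda_t\oplus\lo{S5}_t$. Finally, by Fact~\ref{f:basic}(3), every proper extension of $\Lambda_t\oplus\lo{S5}_t$ is the splitting of the chain $\NExt(\Lambda_t\oplus\lo{S5}_t)$ by its lower cover.
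\end{proof}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be branching and $L\in\NExt(\Lambda_t)$. The following are equivalent:
\begin{enumerate}[(1)]
\item $L$ is a Kripke complete iterated splitting in $\NExt(\Lambda_t)$;
\item $\dg(L)=1$;
\item $\dg(L)\neq\cont$.
\end{enumerate}
The same holds with the FMP and $\df$ in place of Kripke completeness and $\dg$.
\end{theorem}
\begin{proof}
Let $L\in\mathcal S$. Any $L'\in\NExt(\Lambda_t)$ with the same finite frames contains $L$. This is trivial for $\Lambda_t$. For the other members it follows from the splittings by $\bullet$, $\circ$ and $\Ch_2$ and from the FMP of the extensions of $\lo{S5}_t$.

If $L$ is Kripke complete, it also contains every logic with the same Kripke frames, so $\dg(L)=1$. If not, the logic $L^+$ of its Kripke frames properly extends $L$ and has the same frames. By the first paragraph $L^+\notin\mathcal S$, so $\dg(L)=\dg(L^+)=\cont$. Lemmas~\ref{l:cont} and~\ref{l:iter} complete the proof. The argument for $\df$ is the same.
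\end{proof}

When $\Lambda_t$ has the FMP, so do all members of $\mathcal S$. For $\Lambda=\lo K,\lo{K4},\lo{S4}$ we therefore recover the theorems of \cite{Chen}.

\section{Kripke-incompleteness in $\NExt(\Lin)$}\label{sec:lin}

Degrees in this section are taken in $\NExt(\Lin)$. A \emph{linear frame} is a general frame whose relation is a total preorder.

\subsection{Patterns and words}

A \emph{cut} of a linear frame is an admissible downset. Cuts are linearly ordered by inclusion, written $<$. The cuts $\ve$ and $X$ are the \emph{ends}, and the others are \emph{inner}. The \emph{opening index} $\op(c)\in\{1,2,\dots,\infty\}$ of $c\neq X$ is the supremum of the sizes of finite families of disjoint admissible coinitial subsets of $X\setminus c$. The \emph{closing index} $\cl(c)$ of $c\neq\ve$ is defined likewise from cofinal subsets of $c$. We need three observations.
\begin{enumerate}[(F1)]
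\item If $c<d$ are consecutive cuts, every non-empty admissible $S\sub d\setminus c$ is cofinal and coinitial in $d\setminus c$, because $\D S$ and $X\setminus\bd S$ are cuts. Hence $\op(c)=\cl(d)$.
\item If $c<d$ and $\op(c),\cl(d)\geq k$, then $d\setminus c$ can be partitioned into $k$ admissible sets, each cofinal and coinitial. Use (F1), or treat the two sides of an intermediate cut separately.
\item In a Kripke frame, a cut with finite opening index has an immediate successor, and dually. Indeed, a linear order without a least element has arbitrarily many disjoint coinitial subsets.
\end{enumerate}

\begin{definition}
A \emph{pattern} is a non-empty sequence $\pi=(l_1,r_1)\cdots(l_n,r_n)$ of pairs of positive integers. A \emph{realization} of $\pi$ is a sequence of cuts $\ve=c_0<\dots<c_n=X$ with $\op(c_{i-1})\geq l_i$ and $\cl(c_i)\geq r_i$. We call $(l_i,r_i)$ the \emph{demand} on the interval $c_i\setminus c_{i-1}$. Let $\Pat(\gf)$ and $\Pat(\mathcal K)$ be the sets of patterns realized in $\gf$ and in some member of $\mathcal K$. A pattern is \emph{balanced} if $l_i=r_i$ for all $i$.
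\end{definition}

By (F2), $\gf$ realizes a balanced pattern $\sigma$ iff it maps onto $\F_\sigma=\Cl_{l_1}+\dots+\Cl_{l_n}$. By Lemma~\ref{l:univ}, for each $\pi$ there is a formula $\alpha_\pi$ refuted in exactly the linear frames that realize $\pi$.

\begin{lemma}\label{l:pat}
Let $\mathcal K$ be a class of linear frames. A linear frame $\gf$ validates $\Log(\mathcal K)$ iff $\Pat(\gf)\sub\Pat(\mathcal K)$.
\end{lemma}
\begin{proof}
The formulas $\alpha_\pi$ give one direction. For the other, let a valuation in $\gf$ refute $\phi$. We find $\pi\in\Pat(\gf)$ such that every linear frame realizing $\pi$ refutes $\phi$.

Divide $\gf$ into intervals $I_1,\dots,I_n$ on each of which all subformulas $\D\psi$ and $\bd\psi$ of $\phi$ have constant truth values. The type of a point is the set of subformulas true there. Let $l_i$ and $r_i$ be the numbers of types that are coinitial and cofinal in $I_i$. If no cut divides $I_i$, these are the same types, and we put the demand $(l_i,l_i)$ on it. Otherwise divide it once, with demands $(l_i,1)$ and $(1,r_i)$. This defines $\pi$.

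A frame realizing $\pi$ is divided into intervals $J_1,\dots,J_n$. We can label the points of $J_i$ admissibly by types occurring in $I_i$, so that every type cofinal or coinitial in $I_i$ is so in $J_i$. We claim that a subformula is true exactly where it belongs to the label. Consider $\D\psi$ at $y\in J_i$. If a point above $y$ has $\psi$ in its label, then $\D\psi$ holds on some $I_j$ with $j\geq i$, and hence on $I_i$. Conversely, let $\D\psi$ hold on $I_i$, and let $I_j$ be the last interval where it holds. Then $\psi$ is cofinal in $I_j$, so a label containing $\psi$ is cofinal in $J_j$. The case of $\bd\psi$ is dual, and the claim follows by induction.

The label set may omit a type that refutes $\phi$. To avoid this, run the construction for $\bd\neg\phi\vee\D\neg\phi$ together with the subformulas of $\phi$. This formula belongs to every type, so it is true in the new model, and $\phi$ is refuted there.
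\end{proof}

\begin{corollary}\label{c:count}
$\NExt(\Lin)$ is countable. Its splittings are the logics $\Lin/\Log(\F_\sigma)=\Lin\oplus\alpha_\sigma$ with $\sigma$ balanced.
\end{corollary}
\begin{proof}
Code $\pi$ by $l_1$, $r_n$ and the sequence of the pairs $(r_i,l_{i+1})$. Compare numbers and pairs coordinatewise, and sequences by Higman's embedding order. This is a well-quasi-order \cite{Hig}, and each $\Pat(\mathcal K)$ is downward closed, since cuts can be dropped from a realization. A countable well-quasi-order has only countably many downsets. By Lemma~\ref{l:pat} there are only countably many logics.

The displayed logics are splittings by the choice of $\alpha_\sigma$. Every pattern is realized in a finite frame, so $\Lin$ has the FMP. Hence a completely meet-prime logic contains the logic of a finite frame, and is itself of the form $\Log(\F_\sigma)$.
\end{proof}

For $k\geq2$ let $\gU_k$ be $(\omega,\leq)$ with the sets that are eventually periodic with period $k$, and let $\gD_k$ be its reverse. The right end of $\gU_k$ has closing index $k$, the left end of $\gD_k$ has opening index $k$, and all their other indices are $1$. A \emph{block} of \emph{index} $k$ is one of $\Cl_k$, $\gU_k$, $\gD_k$. A \emph{word} is a finite non-empty sum of blocks. Its index is the largest index of its blocks, which is also the largest number occurring in its patterns.

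\begin{lemma}\label{l:word}
\begin{enumerate}[(1)]
\item If $\pi\in\Pat(\gf)$, there is a word $w$ with $\pi\in\Pat(w)\sub\Pat(\gf)$.
\item The rooted Kripke frames of $\Log(w)$ are the $\F_\sigma$ with $\sigma\in\Pat(w)$ balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Refine a realization of $\pi$ as follows. Consider an interval with demand $(l,r)$. If no cut divides it, raise the demand to $(k,k)$ with $k=\max(l,r)$. If finitely many cuts divide it, use all of them, with demand $(l,l)$ on the first piece, $(r,r)$ on the last and $(1,1)$ on the others. Both steps are justified by (F1). If infinitely many cuts divide it, use one, with demands $(l,1)$ and $(1,r)$. A half with only finitely many cuts is then treated as before.

Replace the pieces with demands $(k,k)$ by $\Cl_k$, and those with demands $(k,1)$ and $(1,k)$, $k\geq2$, by $\gD_k$ and $\gU_k$. The resulting word realizes $\pi$. Each infinite block replaces a piece with infinitely many cuts. So any finite set of cuts of $w$ can be moved to $\gf$, preserving order and ends and lowering no index.

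(2) In such a frame all indices are finite. By (F3), the chain of clusters is well-ordered in both directions, and every cluster is finite. So the frame is finite, and Lemma~\ref{l:pat} applies.
\end{proof}

\subsection{The dichotomy}

Let $\mathcal K$ be a class of linear Kripke frames and $\Pi=\Pat(\mathcal K)$. Call a word $w$ a \emph{gap} if all its balanced patterns lie in $\Pi$, but $\Pat(w)\nsubseteq\Pi$. The next lemma excludes finite degrees greater than $1$.

\begin{lemma}\label{l:gap}
If there is a gap, there are gaps of arbitrarily large index.
\end{lemma}
\begin{proof}
Suppose that all gaps have index less than $j$. Choose a gap $w$ with as few infinite blocks as possible. It has at least one, since a finite word $\F_\sigma$ with $\sigma\in\Pi$ is an image of a member of $\mathcal K$. Choose an infinite block of least index. By symmetry we may assume it is $\gU_l$, and write $w=x+\gU_l+y$, where $x,y$ may be empty.

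\emph{Step 1: insert a block.} The word $w_1=x+\gU_j+\gU_l+y$ realizes all patterns of $w$ and is not a gap. So it realizes a balanced $\sigma\notin\Pi$, and $\sigma\notin\Pat(w)$. Fix a realization. Let $c^*$ be the cut between $\gU_j$ and $\gU_l$. All other cuts strictly inside $\gU_j+\gU_l$ have both indices $1$. Therefore the realization has an interval $c^*\setminus c$ with demand $(k,k)$, $k\geq2$; otherwise it could be moved to $w$.

As $\sigma$ is balanced, every interval that starts at $c^*$ or inside $\gU_l$ has demand $(1,1)$. In particular, the closing index of the right end of $\gU_l$ is not needed. Moreover,
\begin{equation}\label{e:no}
\cl(c')<k\quad\text{whenever }c<c'<c^*,
\end{equation}
since otherwise $c'$ could replace $c^*$. Since $\op(c)\geq k$, the cut $c$ is the left end of a block of $x$. By \eqref{e:no} this block is not a cluster. So it is $\gD_b$ with $b\geq k$, and $b\geq l$ by the choice of $l$.

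\emph{Step 2: raise an index.} Let $w_2$ result from $w$ by replacing this $\gD_b$ with $\gD_j$. Again $w_2$ realizes a balanced $\tau\notin\Pi$, and $\tau\notin\Pat(w)$. The realization must have an interval that starts at $c$ and has demand $(k',k')$ with $k'>b$. By \eqref{e:no} and $l\leq b$, this interval ends strictly after the right end of $\gU_l$. So the realization uses no cut inside or at the ends of $\gU_l$.

\emph{Step 3: remove a block.} Let $n$ exceed the lengths of $\sigma$ and $\tau$, and put $w_3=x+\Ch_n+y$, regarding $\Ch_n$ as a sum of $n$ blocks $\Cl_1$. Then $\Pat(w_3)\sub\Pat(w)$, and $w_3$ has fewer infinite blocks than $w$. So it is not a gap, and $\Pat(w_3)\sub\Pi$.

Select in $w_3$ the ends of all blocks and $n$ inner cuts of each infinite block. The pattern recording their indices is realized in some $\F\in\mathcal K$. This gives an increasing map $e\mapsto\bar e$ from the selected cuts to cuts of $\F$ that preserves the ends and lowers no index. We may assume that inside the infinite blocks of $x$ and $y$ our two realizations use only selected cuts.

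If $\op(\bar c)=\infty$, the map transfers the realization of $\tau$ to $\F$. Otherwise, by (F3) and (F1), $\bar c$ has an immediate successor $c^+$ with $\cl(c^+)\geq b\geq k$. It precedes the images of the inner cuts of $\Ch_n$. Use $c^+$ in place of $c^*$, and the images of the cuts of $\Ch_n$ in place of the later cuts of $\gU_l$. This transfers the realization of $\sigma$ to $\F$. Either case contradicts $\sigma,\tau\notin\Pi$.
\end{proof}

\begin{theorem}\label{thm:lin}
For $L\in\NExt(\Lin)$ the following are equivalent:
\begin{enumerate}[(1)]
\item $L$ is a Kripke complete union-splitting in $\NExt(\Lin)$;
\item $\dg(L)=1$;
\item $\dg(L)\neq\aleph_0$.
\end{enumerate}
The same holds with the FMP and $\df$ in place of Kripke completeness and $\dg$.
\end{theorem}
\begin{proof}
Let $\mathcal K$ be the class of rooted Kripke frames of $L$, let $\Pi=\Pat(\mathcal K)$ and $L^+=\Log(\mathcal K)$. A balanced $\sigma$ lies in $\Pi$ iff $\F_\sigma$ validates $L$. Put
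\[
L^-=\Lin\oplus\{\alpha_\sigma:\sigma\text{ balanced},\ \sigma\notin\Pi\}.
\]
By Corollary~\ref{c:count}, this is the largest union-splitting contained in $L$, and every logic with the same frames as $L$ lies between $L^-$ and $L^+$. So (1) implies (2), which implies (3).

Suppose there is a gap. For each gap $w$, the logic $L^+\cap\Log(w)$ has the same Kripke frames as $L$, by Lemma~\ref{l:word}(2). No gap validates $L^+$. So by Fact~\ref{f:basic}(2), two gaps giving the same logic validate each other's logics and have the same index. By Lemma~\ref{l:gap} and Corollary~\ref{c:count}, $\dg(L)=\aleph_0$.

Thus (3) implies that there is no gap. Let $\gf$ be a linear $L^-$-frame and $\pi\in\Pat(\gf)$. The word from Lemma~\ref{l:word}(1) has all its balanced patterns in $\Pi$, so $\pi\in\Pi$. By Lemma~\ref{l:pat}, $\gf$ validates $L^+$. Hence $L^-=L=L^+$, which is (1).

For $\df$, take for $\mathcal K$ the finite rooted frames of $L$.
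\end{proof}

\begin{example}[An incomplete union-splitting]
The logic $\Lin\oplus\alpha_{(3,3)}\oplus\alpha_{(2,2)(1,1)}$ is valid in $\gD_2+\Cl_3$, which realizes $(2,1)(3,3)$. A Kripke frame realizing this pattern realizes $(3,3)$ if $\op(\ve)\geq3$, and $(2,2)(1,1)$ otherwise, by (F3). So this union-splitting is Kripke incomplete and has degree $\aleph_0$.
\end{example}

\begin{example}[Iterated splittings]\label{ex:ch}
Let $L$ be the union-splitting by $\Cl_2$, $\Cl_2+\circ$, $\circ+\Cl_2$ and $\circ+\Cl_2+\circ$. None of these frames maps onto another, so $L$ is also an iterated splitting. Its linear frames are those with no cuts $c<d$ such that $\op(c),\cl(d)\geq2$. Replacing $\gU_k$ by $(\omega,\leq)$ and $\gD_k$ by $(\omega,\geq)$ in a word preserves this property. So $L$ is Kripke complete by Lemmas~\ref{l:pat} and~\ref{l:word}. Its finite rooted frames are the chains, but $\gU_2$ validates $L$. Hence $\dg(L)=1$ and $\df(L)=\aleph_0$.

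By (F1), a linear $L$-frame realizing $(1,2)$ has infinitely many cuts, and so realizes all patterns of $\gU_2$. The same argument applies to $(2,1)$ and $\gD_2$, to $(1,2)(1,1)$ and $\gU_2+\circ$, and to $(1,1)(2,1)$ and $\circ+\gD_2$. Each of these four words validates $L$ and omits the other three patterns. So we can split by their logics in turn, and we arrive at
\[
L_{\mathrm{ch}}=\Log\{\Ch_n:n\geq1\}.
\]
The logics $\Log(\gD_k)$ are pairwise distinct and have the same Kripke frames as $L_{\mathrm{ch}}$. Thus $L_{\mathrm{ch}}$ is an iterated splitting with the FMP and of degree $\aleph_0$.
\end{example}

\section{Kripke-incompleteness in $\NExt(\lo{S4.2}_t)$ and the anti-dichotomy}\label{sec:dir}

\subsection{Directed frames}

\begin{lemma}\label{l:nonlin}
A directed preordered general frame that refutes $\Lin$ maps onto the reverse of $\V$ or onto the diamond $\V+\circ$.
\end{lemma}
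\begin{proof}
A refutation of a linearity axiom gives non-empty admissible sets $P,Q$ with $Q\cap\Delta P=\ve$. Take $p\wedge\neg\D q$ and $q\wedge\neg\D p$, or their mirror images. If there are two disjoint non-empty admissible downsets, take those instead. Enlarge $Q$ to $X\setminus\Delta P$, and then $P$ to $X\setminus\Delta Q$. Downsets remain downsets, and now each of $P,Q$ is the complement of $\Delta$ of the other.

Every remaining point is comparable with a point of $P$ and with a point of $Q$. As no point of $P$ is comparable with a point of $Q$, it lies in exactly one of the downset $B=\D P\cap\D Q$ and the upset $U=\bd P\cap\bd Q$. By directedness every point sees $U$.

If $P,Q$ are downsets, then $B=\ve$, and the classes $P,Q,U$ define a t-morphism onto the reverse of $\V$. Otherwise any two non-empty admissible downsets meet. Then $B\neq\ve$ and $\bd B=X$, and the classes $B,P,Q,U$ define a t-morphism onto the diamond.
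\end{proof}

\begin{theorem}\label{thm:fail}
If $\lo{S4.2}_t\sub L_0\sub\Log(\omega,\geq)$, then $\dg_{L_0}(L_{\mathrm{ch}})=\df_{L_0}(L_{\mathrm{ch}})=\aleph_0$. Every extension of $\Lin$ has the same degrees in $\NExt(\lo{S4.2}_t)$ as in $\NExt(\Lin)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:nonlin}, an extension of $\lo{S4.2}_t$ whose finite rooted frames are all linear contains $\Lin$. This gives the second assertion and, by Corollary~\ref{c:count}, the upper bound in the first. For the lower bound, all the logics $\Log(\gD_k)$ contain $L_0$.
\end{proof}

\begin{proposition}
The degrees $1$, $\aleph_0$ and $\cont$ all occur in $\NExt(\lo{S4.2}_t)$.
\end{proposition}
\begin{proof}
The first two occur by Theorem~\ref{thm:fail} and Example~\ref{ex:ch}. Let $L=\lo{S4.2}_t\oplus\Box\D p\to\D\Box p$. For $n\geq3$ let $\mathfrak K_n$ be the poset on $\{a_i,b_i:i<n\}$ with $a_i<b_j$ iff $i\neq j$. The frame $\gG_n=\mathfrak K_n+\gU_2$ is directed and refutes $L$. For non-empty $I\sub\{3,4,\dots\}$ put $L_I=L\cap\Log\{\gG_n:n\in I\}$.

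In $\gG_n$ there are no two disjoint non-empty admissible sets each contained in $\bd$ of the other. Nor are there three such sets each contained in $\D$ of the others. By Lemma~\ref{l:univ}, the same holds in any rooted Kripke frame for $\Log\{\gG_n:n\in I\}$. That frame therefore has no proper clusters and no infinite ascending chains, and validates $L$. So $L_I$ has the same Kripke frames as $L$.

Clearly $\gG_n$ maps onto $\mathfrak K_n+\circ$. Suppose $\gG_m$ does. Minimal points go onto the minimal points, so $\gU_2$ goes to the top. Hence each $b_j$ of the target is the image of some $b_i$, and then $a_i$ is the only minimal point sent to $a_j$. So $m=n$. By Lemma~\ref{l:univ}, $\gG_n$ refutes $\Log\{\gG_m:m\neq n\}$. By Fact~\ref{f:basic}(2) it validates $L_I$ iff $n\in I$, and so $\dg(L)=\cont$.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $\lo{S4}\sub\Lambda\sub\lo{Grz.3}$, and let $\Lambda_t$ be meet-irreducible. Then Blok's dichotomy holds in $\NExt(\Lambda_t)$ if and only if $\Lambda\nsupseteq\lo{S4.2}$.
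\end{theorem}
\begin{proof}
Combine Proposition~\ref{p:ex}(3) and Theorems~\ref{thm:main} and~\ref{thm:fail}.
\end{proof}

Irreducibility is used only for the `if' direction, where it cannot be dropped.

\begin{proposition}
Let $\Lambda$ be the intersection of the modal logic of $\V$ with $\lo{S4.3}\oplus\Box\D p\to\D\Box p$. Then $\lo{S4}\sub\Lambda\sub\lo{Grz.3}$ and $\Lambda\nsupseteq\lo{S4.2}$, but $\NExt(\Lambda_t)$ contains a logic of degree $\aleph_0$.
\end{proposition}
\begin{proof}
In a Kripke $\Lambda$-frame, each $R[x]$ is a copy of $\V$ or a chain of clusters ending in a singleton. The same holds in the canonical frame of any extension of $\Lambda_t$, since both intersected logics are persistent for descriptive frames. Call a frame \emph{shallow} if some point in a minimal cluster has depth at most $2$. The root of a copy of $\V$ is such a point. Let $\mathcal N$ be the class of rooted shallow Kripke $\Lambda$-frames, and put $L=\Log(\mathcal N)\cap L_{\mathrm{ch}}$.

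\emph{Claim 1. $\Ch_3$ refutes $\Log(\mathcal N)$.} Take the formula saying that, within distance $3$, three variables partition the points and obey the conditions for a t-morphism onto $\Ch_3$. Suppose it holds at $x$ in a rooted Kripke $\Lambda$-frame, and let $t$ be a maximal point above $x$. Every minimal cluster below $t$ then has depth at least $3$. So no root of a fork lies below $t$. Hence $R^{-1}[t]$ is an upset, and thus the whole frame. So the frame is not shallow.

\emph{Claim 2. Let $\gf$ be a non-shallow component of the canonical general frame of an extension of $\Lambda_t$. If $\gf$ refutes $\Lin$, it maps onto a finite non-linear frame that maps onto $\Ch_3$.}

All sets $R[x]$ in $\gf$ are chains of clusters. So $\gf$ has a greatest point $t$ and is descriptive. Every point lies above a minimal point $x$, and there is $z$ strictly between $x$ and $t$. Separate $z$ from $x$ by an admissible upset $W\ni z$, and $t$ from $z$ by an admissible upset $U\ni t$. By compactness, finitely many such pairs $W_i,U_i$ make $\bigcup_i(\D(W_i\setminus U_i)\setminus W_i)$ coinitial. Put
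\[
U=\bigcap_iU_i,\qquad D=X\setminus U,\qquad B=\bigcup_i\bigl(\D(W_i\cap D)\setminus W_i\bigr).
\]
Then $B\sub D$ is a coinitial downset. Every point of $D$ sees $D\setminus B$: for each $i$ in turn, move up into $W_i\cap D$ if this is possible. We also use that a point of $U$ above $y\in D$ lies above every point of $D$ that $y$ sees.

If $D$ is the disjoint union of non-empty admissible downsets $E_0,E_1$, put $U'=\bd E_0\cap\bd E_1$. The classes $E_i\cap B$, $\bd E_i\setminus(B\cup U')$ and $U'$ define a t-morphism onto two disjoint $2$-chains with a common top added.

Otherwise every non-empty admissible relative upset $S$ of $D$ is cofinal in $D$, because both $\D S$ and $D\setminus\D S$ are downsets. The diamond is not a $\Lambda$-frame, so Lemma~\ref{l:nonlin} gives a t-morphism onto the reverse of $\V$. Let $P,Q$ be the preimages of its minimal points. Then $S=D\cap\bd P\cap\bd Q$ is cofinal in $D$, and so $U\sub\bd S$. The classes $P,Q,S,U$ define a t-morphism onto two points below a $2$-chain. This proves Claim 2.

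By Claim 1, neither of these two finite frames validates $L$. So if $L'\supseteq\Lambda_t$ has the same Kripke frames as $L$, each of its canonical components validates $\Log(\mathcal N)$ or $\Lin$. Hence $L'$ is the intersection of $\Log(\mathcal N)$ with an extension of $\Lin$, and $\dg(L)\leq\aleph_0$. The logics $\Log(\mathcal N)\cap\Log(\gD_k)$ extend $\Lambda_t$ and have the same Kripke frames as $L$. They are distinct by Claim 1 and Fact~\ref{f:basic}(2).
\end{proof}

\subsection{The anti-dichotomy}

\begin{theorem}\label{thm:anti}
There is a tense logic $L_0$ such that the values of $\dg_{L_0}$, and also those of $\df_{L_0}$, are exactly $1,2,3,\dots,\aleph_0$ and $\cont$.
\end{theorem}
\begin{proof}
Let $w_b=\Cl_b+\gD_2+\gU_2$. Let $\mathcal C$ consist of the frames $\Cl_b+\Cl_2+\Ch_n$ and $\Cl_b+\Ch_n+\Cl_2$, for $b,n\geq1$. Put $L_1=\Log(\mathcal C\cup\{w_b:b\geq1\})$.

Let $\gf$ be a linear $L_1$-frame that refutes $\Log(\mathcal C)$. By Fact~\ref{f:basic}(2), its patterns are realized in the words $w_b$. So $\cl(X)\leq2$, inner cuts have opening index at most $2$, and an inner cut with an index above $1$ is the least inner cut. If $\cl(X)=1$, or if no inner cut had opening index $2$, all patterns of $\gf$ would be realized in $\mathcal C$. Hence $\cl(X)=2$ and there is a least inner cut $c$, with $\op(c)=2$. Put $b=\op(\ve)=\cl(c)\leq\infty$. There are two cases.
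\begin{itemize}
\item If $c$ is the only inner cut, $\gf$ has the same patterns as $\Cl_b+\Cl_2$.
\item Otherwise $c$ has no immediate successor, by (F1). Then $\gf$ has the same patterns as $w_b$, and by (F3) it is not a Kripke frame.
\end{itemize}
For $b=\infty$, read here the union of the pattern sets over all finite $b$.

For $n\geq1$ and $0\leq i\leq n$ let
\[
M_{n,i}=\Log\bigl(\mathcal C\cup\{\Cl_n+\Cl_2\}\cup\{w_b:b\leq i\}\bigr).
\]
These logics extend $L_1$, and none has a frame mapping onto $\Cl_{n+1}+\Cl_2$. By the classification above, for fixed $n$ they all have the same Kripke frames, and every extension of $L_1$ with the same finite frames is one of them. They are distinct, since the pattern $(b,b)(2,1)(1,2)$ is realized in a frame for $M_{n,i}$ iff $b\leq i$. So both degrees of $M_{n,0}$ in $\NExt(L_1)$ equal $n+1$. The inconsistent logic has degrees $1$. The logic $L_{\mathrm{ch}}$ has degrees $\aleph_0$, since all $\gD_k$ validate $L_1$. No degree in $\NExt(L_1)$ is uncountable.

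Let $L_2=\lo K_t\oplus\Box^3\bot$. By Proposition~\ref{p:ex} and Theorem~\ref{thm:main}, both degrees take exactly the values $1$ and $\cont$ in $\NExt(L_2)$. Put $L_0=L_1\cap L_2$. Since $L_1\oplus L_2$ is inconsistent and lattices of tense logics are distributive, $L\mapsto(L\oplus L_1,L\oplus L_2)$ is a bijection from $\NExt(L_0)$ onto $\NExt(L_1)\times\NExt(L_2)$. Each rooted $L_0$-frame validates exactly one of $L_1,L_2$. So each degree of $L$ is the product of the corresponding degrees of its two components.
\end{proof}

\section{Conclusions}\label{sec:con}

Blok's dichotomy for tense logics does not depend on the finite model property of the base logic. It follows from the presence of countermodels with two disjoint upsets, together with a few small frames. Over $\lo{S4}$, directedness removes such countermodels, and in infinite depth it produces the degree $\aleph_0$. Neither kind of splitting describes the logics of degree $1$ in general: completeness together with iterated splittings does so in Theorem~\ref{thm:main}, and completeness together with union-splittings does so in Theorem~\ref{thm:lin}.

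Our results stop short of a classification of all base logics. We do not know whether a finite degree greater than $1$ occurs in $\NExt(\lo{S4.2}_t)$; by Theorems~\ref{thm:lin} and~\ref{thm:fail}, a logic of such a degree cannot contain $\Lin$. We have not treated extensions of $\lo{S4.2}$ of finite depth, or the logics of all frames of a given finite diameter. Finally, the logic in Theorem~\ref{thm:anti} was made for the purpose, and it would be of interest to find a familiar tense logic with the same property.

\end{document}
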